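\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\calL}{\mathscr L}
\newcommand{\Sol}{\mathscr R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\XT}{X^{\mathsf{Tr}}}
\newcommand{\Lk}{L^p_\kappa}
\newcommand{\Wk}{W^{1,p}_\kappa}
\newcommand{\Hk}{H^{\theta,p}_\kappa}
\newcommand{\SMR}{\mathcal{SMR}^{\bullet}_{p,\kappa}(T)}
\newcommand{\eps}{\varepsilon}

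\begin{document}

\title[Local well-posedness in critical spaces]{A short proof of local
well-posedness for quasilinear stochastic evolution equations in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Agresti--Veraar theorem on local
well-posedness of quasilinear parabolic stochastic evolution equations in
critical spaces. All nonlinear terms, critical or quasilinear, are shown to
satisfy one and the same Lipschitz inequality, pointwise in time. After
truncating the unknown instead of the nonlinearities, the solution is obtained
from a single contraction on the whole time interval. No auxiliary space-time
norms, weighted Sobolev embeddings or mixed derivative theorems are needed. We
also correct the range of stopping times in the continuous dependence statement.
\end{abstract}

\maketitle

\section{Introduction}

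This note is about the local theory of the stochastic evolution equation
\begin{equation}\label{eq:QSEE}
\begin{cases}
du+A(\cdot,u)u\,dt=(F(\cdot,u)+f)\,dt+(B(\cdot,u)u+G(\cdot,u)+g)\,dW_H,\\
u(0)=u_0,
\end{cases}
\end{equation}
on a pair of Banach spaces $X_1\hookrightarrow X_0$, where $W_H$ is a
cylindrical Brownian motion. Agresti and Veraar
\cite[Theorems 4.5, 4.7 and 4.8]{AV22} proved that \eqref{eq:QSEE} has a maximal
local solution if the pair $(A,B)$, frozen at $u_0$, has stochastic maximal
$L^p$-regularity with weight $t^\kappa$, and $F,G$ have at most critical growth.
The initial value lies in the trace space
\[
\XT=(X_0,X_1)_{1-a,p},\qquad a=\frac{1+\kappa}{p},
\]
whose norm we denote by $|\cdot|$.

We reprove these three theorems in their full generality. From the literature
we take only textbook interpolation theory and the basic properties of the
stochastic integral. One assertion has to be amended. The continuous dependence
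estimate is stated in \cite{AV22} for all stopping times below the maximal
existence times, and in that form it is false. We prove it up to explicit exit
times, which is also what the argument in \cite{AV22} gives
(see Remark \ref{r:correction}).

\subsection{Criticality}
The maps $F$ and $G$ are not defined on $\XT$. They are Lipschitz with respect
to a stronger norm $\|\cdot\|_\beta$, with a constant growing like
$\|\cdot\|_\varphi^\rho$, where $\|\cdot\|_\theta$ is the norm of
$[X_0,X_1]_\theta$. The exponents satisfy
\begin{equation}\label{eq:critintro}
\rho(\varphi-1+a)+\beta\le1,
\end{equation}
and equality is the critical case. Our starting point is that
\eqref{eq:critintro} is exactly what Young's inequality needs in order to give,
on bounded subsets of $\XT$ and for every $\delta>0$,
\begin{equation}\label{eq:keyintro}
\|F(x)-F(y)\|_0\le\delta\|x-y\|_1+C_\delta(1+\|x\|_1+\|y\|_1)\,|x-y|.
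\end{equation}
The quasilinear remainder $x\mapsto(A(x)-A(u_0))x$ obeys the same bound near
$u_0$. So a critical term is no worse than a quasilinear one. Moreover,
\eqref{eq:keyintro} can be integrated in time directly in the space
$L^p(t^\kappa dt;X_1)\cap C(\XT)$ in which solutions are defined.

What remains is that noise can drive a path out of any ball, so that the usual
fixed point map does not preserve a ball. We repair this by composing the
nonlinearity with one non-anticipating Lipschitz map of the path space into a
small ball. This map does not depend on the structure of the equation.

\subsection{Earlier proofs}
Freezing the coefficients and contracting by maximal $L^p$-regularity is the
method of Cl\'ement and Li \cite{CL}. The critical deterministic theory is due
to Pr\"uss, Simonett and Wilke \cite{PW,PSW}. Stochastic maximal regularity
\cite{NVW12a} was applied to semilinear equations in \cite{NVW12b} and to
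quasilinear ones by Hornung \cite{Hor}.

The proof in \cite{AV22} estimates $F$ and $G$ in an auxiliary intersection of
weighted $L^r(X_\beta)$-spaces. That space is controlled by weighted Sobolev and
mixed derivative embeddings, with constants uniform in the length of the time
interval. The nonlinearity is split into pieces that are handled by three
truncation lemmas, and the solution space is renormed.

In \cite[Chapter 18]{HNVW3} the embeddings are replaced, for deterministic
equations, by the interpolation inequality \eqref{eq:interp} below; see
\cite{TV} for a recent extension. The shortest stochastic proof known to us is
the one in the survey \cite[Section 4]{AV25}. It also uses \eqref{eq:interp},
but it is confined to semilinear equations, and it still works with an auxiliary
space-time norm and a truncated nonlinearity. In the present proof all of this
is replaced by Lemmas \ref{l:key} and \ref{l:cut}, each a few lines long, and
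the quasilinear case costs one more line. The time horizon is never shrunk, so
the dependence of constants on it plays no role.

The ingredients have precedents. Inequality \eqref{eq:keyintro} resembles the
local monotonicity estimates of the variational theory \cite{LR,AV24}. Cut-offs
by a running norm are used in \cite{dBD,Hor,AV22}, and a path-dependent cut-off
of the argument of a nonlinearity appears in \cite{KN}. The passage to maximal
solutions (Lemma \ref{l:max}) is the standard one from \cite{Hor,AV22}. Our
contribution is the reduction of the whole theorem to \eqref{eq:keyintro} and a
single truncation.

\subsubsection*{Overview}
\begin{itemize}
\item Section \ref{s:prel} fixes the spaces.
\item Section \ref{s:SMR} treats the linear problem.
\item Section \ref{s:local} contains the theorems and their proofs.
\item Appendix \ref{s:app} gives elementary proofs of two known facts on traces,
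which the earlier proofs also need.
\end{itemize}

\section{Preliminaries}\label{s:prel}

Throughout, $T\in(0,\infty)$, and $X_0,X_1$ are UMD spaces of type $2$ with
$X_1\hookrightarrow X_0$ densely. We assume that
\begin{itemize}
\item either $p>2$ and $\kappa\in[0,\frac p2-1)$, so that $a<\frac12$;
\item or $p=2$, $\kappa=0$ and $X_0,X_1$ are Hilbert spaces.
\end{itemize}
We write $X_\theta=[X_0,X_1]_\theta$ and $\XT_p=(X_0,X_1)_{1-1/p,p}$. If $p=2$,
then $\XT=\XT_p=X_{1/2}$.

\subsection{Function spaces}
Let $\beta\in(1-a,1)$ and $s(\beta)=(1-\beta)/a\in(0,1)$. By
\cite[Theorems 3.5.3 and 4.7.1]{BL} we have
$(\XT,X_1)_{1-s(\beta),1}=(X_0,X_1)_{\beta,1}\hookrightarrow X_\beta$. Hence
\begin{equation}\label{eq:interp}
\|x\|_\beta\lesssim|x|^{s(\beta)}\|x\|_1^{1-s(\beta)},\qquad x\in X_1.
\end{equation}

For a Banach space $Z$, let $\Lk(t;Z)$ and $\Wk(t;Z)$ be the Lebesgue and
Sobolev spaces on $(0,t)$ with measure $s^\kappa ds$. As in \cite{AV22}, put
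$\Hk(t;Z)=[\Lk(t;Z),\Wk(t;Z)]_\theta$. Restriction to a shorter interval is a
contraction on these spaces, and $\Lk(T;Z)\hookrightarrow L^2(0,T;Z)$. The path
space is
\[
E_t=\Lk(t;X_1)\cap C([0,t];\XT),\qquad
\|v\|_{E_t}=\|v\|_{\Lk(t;X_1)}+\sup_{s\le t}|v(s)|.
\]
The function $t\mapsto\|v\|_{E_t}$ is continuous and nondecreasing.

\subsection{Stochastic setting}
Let $W_H$ be a cylindrical Brownian motion in a separable Hilbert space $H$ on a
filtered probability space $(\Omega,\mathcal A,(\F_t),\P)$. As usual, $\F_0$
contains the null sets. Progressively measurable $\gamma(H,X_0)$-valued
processes with paths in $L^2(0,T)$ have a continuous stochastic integral. It
commutes with stopping and with multiplication by $\one_\Gamma$ for
$\Gamma\in\F_0$ (see \cite{NVW07}).

We always use continuous versions, and membership of $X_1$ is required only for
almost every $(t,\omega)$. We set $\inf\varnothing=\infty$. The random times
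defined below are built from hitting times of closed sets by continuous adapted
processes, by taking finite minima and increasing limits. They are therefore
stopping times.

Drift and noise coefficients are combined into one element of
$Y=X_0\times\gamma(H,X_{1/2})$, with the sum norm. Let $\cE$ and $\cY$ be the
Banach spaces of progressively measurable processes in $L^p(\Omega;E_T)$ and
$L^p(\Omega;\Lk(T;Y))$, respectively. For $\theta\in[0,\frac12)$ put
\[
\cE_\theta=\cE\cap L^p(\Omega;\Hk(T;X_{1-\theta}))\ \text{ if }p>2,
\qquad \cE_\theta=\cE\ \text{ if }p=2.
\]
For initial values, $L^r_{\F_0}$ stands for $L^r(\Omega,\F_0;\XT)$.

\section{Stochastic maximal $L^p$-regularity}\label{s:SMR}

Let $A_0$ and $B_0$ be uniformly bounded, strongly progressively measurable
families in $\calL(X_1,X_0)$ and $\calL(X_1,\gamma(H,X_{1/2}))$. For
$\phi=(\phi_1,\phi_2)\in\cY$ consider
\begin{equation}\label{eq:lin}
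du+A_0u\,dt=\phi_1\,dt+(B_0u+\phi_2)\,dW_H,\qquad u(0)=v_0.
\end{equation}
A strong solution on $[0,\tau]$, for a stopping time $\tau\le T$, is a
progressively measurable process with paths in $L^2(0,\tau;X_1)$ that satisfies
the integrated equation in $X_0$. The following is
\cite[Definitions 3.4 and 3.5]{AV22}.

\begin{definition}\label{def:SMR}
We write $(A_0,B_0)\in\SMR$ if the following hold for $v_0=0$.
\begin{enumerate}[\rm(i)]
\item For each $\phi\in\cY$ there is a strong solution
$\Sol_0\phi\in L^p(\Omega;\Lk(T;X_1))$ on $[0,T]$.
\item For each stopping time $\tau$, every strong solution on $[0,\tau]$ in
$L^p(\Omega;\Lk(\tau;X_1))$ has norm at most $C\|\one_{[0,\tau]}\phi\|_\cY$ in
that space.
\item $\Sol_0$ is bounded from $\cY$ into $L^p(\Omega;\Hk(T;X_{1-\theta}))$ for
every $\theta\in[0,\frac12)$ if $p>2$, and into
$L^2(\Omega;C([0,T];X_{1/2}))$ if $p=2$.
\end{enumerate}
\end{definition}

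\begin{proposition}\label{p:lin}
Let $(A_0,B_0)\in\SMR$. For $v_0\in L^p_{\F_0}$ and $\phi\in\cY$, problem
\eqref{eq:lin} has a strong solution $\Sol(v_0,\phi)$ on $[0,T]$, and the
following hold.
\begin{enumerate}[\rm(1)]
\item Every strong solution on $[0,\tau]$ with paths in $\Lk(\tau;X_1)$ equals
$\Sol(v_0,\phi)$ on $[0,\tau]$.
\item $\Sol$ is linear and bounded into $\cE_\theta$ for every
$\theta\in[0,\frac12)$. The paths of $\Sol(v_0,\phi)$ lie in $C((0,T];\XT_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the lifting $h$ of $v_0$ from Lemma \ref{l:lift}. Then
\[
\Sol(v_0,\phi)=h+\Sol_0\big(\phi+(-h'-A_0h,\,B_0h)\big)
\]
solves \eqref{eq:lin}. For (1), stop the difference of two solutions when its
$\Lk(X_1)$-norm reaches $k$, apply (ii) with zero data, and let $k\to\infty$.
Linearity follows from (1). The rest of (2) follows from (ii), (iii) and Lemma
\ref{l:lift}, together with Lemma \ref{l:trace} for some $\theta\in(a,\frac12)$
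if $p>2$.
\end{proof}

We fix $K\ge1$ such that
\begin{equation}\label{eq:K}
\|\Sol(v_0,\phi)\|_\cE\le K\big(\|v_0\|_{L^p_{\F_0}}+\|\phi\|_\cY\big).
\end{equation}

\section{Local existence results}\label{s:local}

\subsection{Assumptions on the nonlinearities}
The coefficients are maps
\begin{align*}
(A,B)&:[0,T]\times\Omega\times\XT\to\calL(X_1,X_0)\times\calL(X_1,\gamma(H,X_{1/2})),\\
(F,G)&:[0,T]\times\Omega\times X_1\to Y,
\end{align*}
which are strongly progressively measurable when the last variable is fixed. We
suppress $(t,\omega)$.

\medskip\noindent\textbf{Hypothesis (H).}
The process $(F,G)(0)$ is bounded, and $(f,g)$ is progressively measurable with
paths in $\Lk(T;Y)$. There are finitely many triples
$(\rho_j,\varphi_j,\beta_j)$ with $\rho_j\ge0$, $1-a<\beta_j\le\varphi_j<1$ and
\begin{equation}\label{eq:crit}
\rho_j(\varphi_j-1+a)+\beta_j\le1.
\end{equation}
For each $n\ge1$ there are constants $C_n,L_n,\ell_n$ such that a.s., for all
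$t$ and all $x,y$ with $|x|,|y|\le n$,
\begin{equation}\label{eq:HA}
\|A(x)\|+\|B(x)\|\le C_n,\qquad
\|A(x)-A(y)\|+\|B(x)-B(y)\|\le L_n|x-y|,
\end{equation}
and, if $x,y\in X_1$,
\begin{equation}\label{eq:HF}
\begin{aligned}
\|(F,G)(x)-(F,G)(y)\|_Y\le{}&\ell_n\|x-y\|_1+C_n|x-y|\\
&+C_n\sum_j\big(1+\|x\|_{\varphi_j}^{\rho_j}+\|y\|_{\varphi_j}^{\rho_j}\big)
\|x-y\|_{\beta_j}.
\end{aligned}
\end{equation}

Both hypotheses of \cite{AV22} imply this one. There $F=F_L+F_c+F_{\mathsf{Tr}}$,
and likewise for $G$. Adding the estimates for the pieces and using
$\XT\hookrightarrow X_0$ gives \eqref{eq:HF}, with $\ell_n=L_F+L_G$ under their
(H) and $\ell_n=L_{F,n}+L_{G,n}$ under their (H$'$).

\begin{definition}\label{def:sol}
Let $\sigma$ be a stopping time with values in $[0,T]$.
\begin{itemize}
\item $(u,\sigma)$ is a \emph{strong solution} of \eqref{eq:QSEE} if $u$ is
progressively measurable on $[0,\sigma]$, has paths in $E_\sigma$, and satisfies
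the integrated equation a.s.\ for all $t\le\sigma$.
\item $(u,\sigma)$ is a \emph{local solution} if $u$ is defined on $[0,\sigma)$
and there are stopping times $\sigma_k\uparrow\sigma$, a \emph{localizing
sequence}, such that each $(u,\sigma_k)$ is a strong solution. Where
$\sigma_k=\sigma$, this includes that $u$ extends continuously to $\sigma$.
\item A local solution is \emph{unique} if it agrees with every local solution
$(v,\tau)$ with the same initial value on $[0,\sigma\wedge\tau)$. It is
\emph{maximal} if it is unique and $\tau\le\sigma$ a.s.\ whenever $(v,\tau)$ is
unique too.
\end{itemize}
\end{definition}

These are \cite[Definitions 4.3 and 4.4]{AV22}. The additional requirement made
there, that $(F,G)(u)\in\Lk(\sigma;Y)$, is automatic by Lemma \ref{l:key}.

\subsection{Statement of the main results}
Given $r\in(0,1]$ and $M\ge1$, we measure how far a path has moved from $u_0$ by
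\[
q_t(v)=\frac1r\sup_{s\le t}|v(s)-u_0|+M\big\|1+\|v\|_1\big\|_{\Lk(t;\R)}.
\]
This is continuous and strictly increasing in $t$.

\begin{theorem}\label{t:main}
Assume {\rm(H)} and one of the following:
\begin{enumerate}[\rm(a)]
\item $u_0\in L^\infty_{\F_0}$;
\item $u_0\in L^p_{\F_0}$, and $A,B$ do not depend on $x$.
\end{enumerate}
Let $(A_0,B_0):=(A(\cdot,u_0),B(\cdot,u_0))\in\SMR$, and put $\eps=1/(18K)$ with
$K$ from \eqref{eq:K}. Suppose that $\ell_n\le\eps$ for some
$n\ge\|u_0\|_{L^\infty_{\F_0}}+1$ in case {\rm(a)}, and for all $n$ in case
{\rm(b)}. Then the following hold.
\begin{enumerate}[\rm(1)]
\item {\rm(Existence and uniqueness)} There is a maximal solution $(u,\sigma)$,
and $\sigma>0$ a.s.

\item {\rm(Regularity)} There is a localizing sequence with $\sigma_k>0$ a.s.\
such that $u|_{[0,\sigma_k]}$ is the restriction of a process in
$\bigcap_{\theta<1/2}\cE_\theta$. If $p>2$, then a.s.\
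$u\in C((0,\sigma);\XT_p)$, and $u\in\Hk(\sigma_k;X_{1-\theta})$ a.s.\ for every
$\theta<\frac12$ and every localizing sequence.

\item {\rm(Continuous dependence)} There are constants $\eta,r,C_\theta>0$ and
an $\F_0$-measurable $M$, constant in case {\rm(a)}, with the following
property. If $\|v_0-u_0\|_{L^\infty_{\F_0}}<\eta$, then there is a maximal
solution $(v,\tau)$ with initial value $v_0$, and $\tau>0$ a.s. For every
stopping time $\nu\le\sigma\wedge\tau$ such that
\begin{equation}\label{eq:adm}
q_t(u)\le1\ \text{ and }\ q_t(v)\le1\quad\text{for all }t<\nu,
\end{equation}
the difference $u-v$ equals on $[0,\nu)$ a process $D$ with
\[
\|D\|_{\cE_\theta}\le C_\theta\|u_0-v_0\|_{L^p_{\F_0}},\qquad
\theta\in[0,\tfrac12).
\]
The largest such $\nu$ is a.s.\ positive.

\item {\rm(Localization)} If $(v,\tau)$ is a maximal solution with initial value
$v_0\in L^0_{\F_0}$, then $\tau=\sigma$ and $v=u$ a.s.\ on $\{v_0=u_0\}$.
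\end{enumerate}
\end{theorem}

By restriction, (2) and (3) give the corresponding $L^p(\Omega)$-bounds on the
random intervals $(0,\sigma_k)$ and $(0,\nu)$.

\begin{theorem}\label{t:L0}
Assume {\rm(H)}. Let $u_0\in L^0_{\F_0}$ and $\Gamma_k=\{|u_0|\le k\}$. Suppose
that for each $k\ge1$ there is $u_{0,k}\in L^\infty_{\F_0}$ with $u_{0,k}=u_0$
on $\Gamma_k$ and $(A(\cdot,u_{0,k}),B(\cdot,u_{0,k}))\in\SMR$. Let $\eps^{(k)}$
be the corresponding number from Theorem \ref{t:main}, and suppose that
$\ell_n\le\eps_n:=\min_{k\le n}\eps^{(k)}$ for all $n$.

Then {\rm(1)}, {\rm(4)} and the second sentence of {\rm(2)} hold. Moreover,
{\rm(3)} holds with $\Omega$ replaced by $\Gamma_k$, with constants depending
on $k$.
\end{theorem}

Theorem \ref{t:main}(a) covers Theorems 4.5 and 4.8(1) of \cite{AV22}. Case (b)
covers Theorem 4.8(2), without the assumption made there that the constants be
independent of $n$. Theorem \ref{t:L0} covers Theorem 4.7. It also covers
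Theorem 4.8(3), since $\eps_n=\eps$ in the semilinear case.

\begin{remark}\label{r:correction}
In \cite[Theorem 4.5(3)]{AV22} the estimate is asserted for all
$\nu\le\sigma\wedge\tau$, without \eqref{eq:adm}. This cannot hold. Take
$X_0=X_1=\R$, $p=T=2$, $A=B=G=f=g=0$, $F(x)=x^2$ and $u_0=1$. Then
$u(t)=1/(1-t)$ and $\sigma=1$. For $v_0\in(0,1)$ the solution $v$ is bounded on
$[0,1]$, so $\sup_{t\le\nu}|u(t)-v(t)|\to\infty$ as $\nu\uparrow1$.

Step 4 of the proof in \cite{AV22} establishes the estimate up to a small time
$T^*$, and only until $u$ or $v$ leaves a ball of small radius $\lambda^*/2$.
These times satisfy \eqref{eq:adm} once $T^*$ and $\lambda^*$ are small enough.
As in \cite[Proposition 3.10]{AV22}, the constant depends on $\theta$.
\end{remark}

\subsection{The pointwise estimate}

\begin{lemma}\label{l:key}
Assume {\rm(H)}. For $n\ge1$ and $\delta>0$ there is $C_{n,\delta}$ such that
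for all $x,y\in X_1$ with $|x|,|y|\le n$,
\[
\|(F,G)(x)-(F,G)(y)\|_Y\le(\ell_n+\delta)\|x-y\|_1
+C_{n,\delta}(1+\|x\|_1+\|y\|_1)|x-y|.
\]
In particular, $(F,G)(v)\in\Lk(t;Y)$ whenever $v\in E_t$.
\end{lemma}

\begin{proof}
Fix $j$, and put $s=s(\beta_j)$ and $m=1+\|x\|_1+\|y\|_1$. Divided by $a$,
condition \eqref{eq:crit} reads $\rho_j(1-s(\varphi_j))\le s$. So
\eqref{eq:interp} gives
$1+\|x\|_{\varphi_j}^{\rho_j}+\|y\|_{\varphi_j}^{\rho_j}\lesssim_n m^s$. By
\eqref{eq:interp} again, the $j$-th term in \eqref{eq:HF} is at most a constant
times
\[
\big(m\,|x-y|\big)^s\,\|x-y\|_1^{1-s}.
\]
Since $0<s<1$, Young's inequality gives the estimate. For the last assertion
take $y=0$.
\end{proof}

\subsection{The truncation lemma}
Let $\xi(s)=\min\{1,(2-s)^+\}$ for $s\ge0$. For $\lambda>0$ and $w\in E_T$
define
\[
\Pi w=\xi_w\,w,\qquad\text{where }\ \xi_w(t)=\xi\big(\|w\|_{E_t}/\lambda\big).
\]
The restriction of $\Pi w$ to $[0,t]$ depends only on that of $w$, and equals it
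if $\|w\|_{E_t}\le\lambda$.

\begin{lemma}\label{l:cut}
For all $w,\tilde w\in E_T$,
\[
\|\Pi w\|_{E_T}\le2\lambda,\qquad
\|\Pi w-\Pi\tilde w\|_{E_T}\le3\|w-\tilde w\|_{E_T}.
\]
\end{lemma}

\begin{proof}
The function $\xi_w$ vanishes outside $J_w=\{t:\|w\|_{E_t}\le2\lambda\}$, which
is empty or an interval $[0,t_w]$. This gives the first bound. For the second,
assume by symmetry that $J_{\tilde w}\subseteq J_w$. Then
$|\xi_w-\xi_{\tilde w}|\le\lambda^{-1}\|w-\tilde w\|_{E_T}\one_{J_w}$. Hence the
two terms in
\[
\Pi w-\Pi\tilde w=(\xi_w-\xi_{\tilde w})w+\xi_{\tilde w}(w-\tilde w)
\]
have norms at most $2\|w-\tilde w\|_{E_T}$ and $\|w-\tilde w\|_{E_T}$.
\end{proof}

\subsection{Maximal solutions}
The next lemma uses no estimates. It allows existence times to vanish.

\begin{lemma}\label{l:max}
Assume {\rm(H)}. Every $v_0\in L^0_{\F_0}$ has a maximal solution $(v,\tau)$. If
$(v_*,\tau_*)$ is a unique strong solution starting from $v_0$, then $(v,\tau)$
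has a localizing sequence with $\tau_1=\tau_*$. The maximal solutions starting
from $u_0$ and $v_0$, and their existence times, agree a.s.\ on $\{u_0=v_0\}$.
\end{lemma}

\begin{proof}
Let $\cU$ be the set of unique strong solutions starting from $v_0$. It contains
the trivial one with existence time $0$. Two elements $(w,\mu)$ and
$(\tilde w,\tilde\mu)$ of $\cU$ agree on $[0,\mu\wedge\tilde\mu]$. So the process
\[
w(\cdot\wedge\mu)+\tilde w(\cdot\wedge\tilde\mu)-w(\cdot\wedge\mu\wedge\tilde\mu)
\]
extends both. Adding the three stopped equations shows that it is a strong
solution on $[0,\mu\vee\tilde\mu]$. Each of its paths is a path of $w$ or of
$\tilde w$, so it belongs to $\cU$.

Starting from any element of $\cU$, we can therefore choose
$(v^k,\tau_k)\in\cU$ with $\tau_k$ increasing and
$\E\tau_k\uparrow\sup_{(w,\mu)\in\cU}\E\mu$. These define a unique local
solution $(v,\tau)$ with $\tau=\lim\tau_k$. For $(w,\mu)\in\cU$ we have
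$\E(\mu\vee\tau_k)\le\E\tau$ for all $k$, whence $\mu\le\tau$ a.s. Applying this
along a localizing sequence of any unique local solution shows that $(v,\tau)$
is maximal.

Let $(u,\sigma)$ be the maximal solution from $u_0$, and let
$\Gamma=\{u_0=v_0\}\in\F_0$. Using one local solution on $\Gamma$ and another on
$\Gamma^c$ gives a local solution, which we denote by $[\,\cdot\,,\cdot\,]$. If
$w$ is any local solution from $u_0$, then $[w,v]$ starts from $v_0$. Thus $w=v$
on $\Gamma$ as long as both exist. It follows that $[v,u]$ is a unique local
solution from $u_0$. By maximality, $\tau\le\sigma$ and $v=u$ on $\Gamma$. By
symmetry, $\sigma\le\tau$ on $\Gamma$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:L0}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Equation \eqref{eq:QSEE} is \eqref{eq:lin} with $\phi=N(u)$, where
\[
N(x)=\big(F(x)+f-(A(x)-A_0)x,\ G(x)+g+(B(x)-B_0)x\big).
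\]
By \eqref{eq:HA} and Lemma \ref{l:key}, $N(v)\in\Lk(t;Y)$ whenever $v\in E_t$.

\smallskip
\emph{Step 1: The Lipschitz bound.}
In case (a) let $n$ be as in the statement. In case (b) let
$n=\lceil|u_0|\rceil+1$, which is $\F_0$-measurable, and take $L_n=0$. We have
\[
(A(x)-A_0)x-(A(y)-A_0)y=(A(x)-A_0)(x-y)+(A(x)-A(y))y,
\]
and the same for $B$. With Lemma \ref{l:key} for $\delta=\eps$, this gives for
$|x|,|y|\le n$
\[
\|N(x)-N(y)\|_Y\le(2\eps+L_n|x-u_0|)\|x-y\|_1+C(1+\|x\|_1+\|y\|_1)|x-y|,
\]
where $C=C_{n,\eps}+L_n$. Choose $r\in(0,1]$ with $L_nr\le\eps$, taking $r=1$ in
case (b), and put $M=\max\{1/r,C/\eps\}$.

If $q_t(v)\le1$ and $q_t(\tilde v)\le1$, then on $[0,t]$ both paths stay within
distance $r$ of $u_0$, and $1+\|v\|_1+\|\tilde v\|_1$ has $\Lk$-norm at most
$2/M$. Since $3\eps=1/(6K)$, integration in time yields
\begin{equation}\label{eq:Lip}
\|N(v)-N(\tilde v)\|_{\Lk(t;Y)}\le\frac1{6K}\|v-\tilde v\|_{E_t}
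\qquad\text{if }q_t(v),q_t(\tilde v)\le1.
\end{equation}

\smallskip
\emph{Step 2: Existence.}
Put $\lambda=1/(4M)$, and let $v_0\in L^p_{\F_0}$ satisfy $|v_0-u_0|<\lambda$
a.s. Let $z=\Sol(u_0,0)$ and
\[
\varrho=T\wedge\inf\big\{t:q_t(z)+\|N(z)\|_{\Lk(t;Y)}\ge\tfrac12\big\}.
\]
Then $\varrho>0$ a.s., because $q_0(z)=0$. For $w\in\cE$ the process $\Pi w$ is
again progressively measurable, and Lemma \ref{l:cut} gives
\[
q_\varrho(z+\Pi w)\le q_\varrho(z)+M\|\Pi w\|_{E_T}\le1.
\]
So \eqref{eq:Lip} applies at time $\varrho$ to all processes of the form
$z+\Pi w$, including $z$ itself. As $\one_{[0,\varrho]}N(z)\in\cY$, the formula
\[
\Phi(w)=\Sol\big(v_0-u_0,\ \one_{[0,\varrho]}N(z+\Pi w)\big)
\]
defines a map $\Phi:\cE\to\cE$. By \eqref{eq:K}, \eqref{eq:Lip} and Lemma
\ref{l:cut}, its Lipschitz constant is at most $K\cdot\frac1{6K}\cdot3=\frac12$.
Let $w$ be its fixed point, and put
\[
v_*=z+w,\qquad\tau_*=\varrho\wedge\inf\{t:\|w\|_{E_t}\ge\lambda\}.
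\]
Since $|w(0)|<\lambda$, we have $\tau_*>0$ a.s.\ and $\Pi w=w$ on $[0,\tau_*]$.
Thus $(v_*,\tau_*)$ is a strong solution starting from $v_0$, and
$q_{\tau_*}(v_*)\le1$.

\smallskip
\emph{Step 3: Stability.}
Let $(v,\tau)$ and $(\tilde v,\tilde\tau)$ be any local solutions, with initial
values $v_0,\tilde v_0\in L^p_{\F_0}$. Let $\nu\le\tau\wedge\tilde\tau$ be a
stopping time such that $q_t(v),q_t(\tilde v)\le1$ for $t<\nu$. Then
$\|v-\tilde v\|_{E_t}\le2$ for $t<\nu$, so \eqref{eq:Lip} shows that
\[
\phi:=\one_{[0,\nu)}\big(N(v)-N(\tilde v)\big)\in\cY.
\]
Put $D=\Sol(v_0-\tilde v_0,\phi)$. Proposition \ref{p:lin}(1), applied up to the
times $\nu\wedge\tau_k\wedge\tilde\tau_k$, gives $v-\tilde v=D$ on $[0,\nu)$. By
\eqref{eq:Lip} and \eqref{eq:K},
\[
\|\phi\|_\cY\le\frac1{6K}\|D\|_\cE
\le\frac16\big(\|v_0-\tilde v_0\|_{L^p_{\F_0}}+\|\phi\|_\cY\big).
\]
Hence $\|\phi\|_\cY\le\|v_0-\tilde v_0\|_{L^p_{\F_0}}$, and Proposition
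\ref{p:lin}(2) gives
\begin{equation}\label{eq:stab}
\|D\|_{\cE_\theta}\le C_\theta\|v_0-\tilde v_0\|_{L^p_{\F_0}}.
\end{equation}

\smallskip
\emph{Step 4: Proof of {\rm(1)}, {\rm(3)} and {\rm(4)}.}
We show that the solution $(v_*,\tau_*)$ of Step 2 is unique. Let $(v,\tau)$ be
a local solution with the same initial value, and put
\[
\nu=\tau_*\wedge\tau\wedge\inf\{t<\tau:q_t(v)\ge1\}.
\]
By \eqref{eq:stab}, $v=v_*$ on $[0,\nu)$. On the event
$\{\nu<\tau_*\wedge\tau\}$, continuity gives
\[
1\le q_\nu(v)=q_\nu(v_*)<q_{\tau_*}(v_*)\le1.
\]
So this event is null, which proves uniqueness.

By Lemma \ref{l:max}, the maximal solution from $v_0$ has a localizing sequence
starting with $\tau_*>0$. The choice $v_0=u_0$ gives (1), and (4) is part of
Lemma \ref{l:max}.

For (3), take $\eta=\lambda$ in case (a). In case (b) take $\eta=\frac12$ and
apply (1) to $v_0$, which itself satisfies (b). In both cases $\tau>0$ a.s., and
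the estimate is \eqref{eq:stab}. Since $\eta<r$, we have $q_0(u)=0$ and
$q_0(v)<1$. So the largest $\nu$ satisfying \eqref{eq:adm} is positive.

\smallskip
\emph{Step 5: Proof of {\rm(2)}.}
For a localizing sequence $(\sigma_k)$ of $(u,\sigma)$, put
\[
\sigma_{k,j}=\sigma_k\wedge\inf\{t\le\sigma_k:\|N(u)\|_{\Lk(t;Y)}\ge j\}.
\]
Then $\one_{[0,\sigma_{k,j}]}N(u)\in\cY$. By Proposition \ref{p:lin}(1),
\[
u=\Sol\big(u_0,\one_{[0,\sigma_{k,j}]}N(u)\big)\quad\text{on }[0,\sigma_{k,j}],
\]
and the right-hand side has the regularity stated in Proposition \ref{p:lin}(2).
Almost surely, $\sigma_{k,j}=\sigma_k$ for all large $j$. This proves the
pathwise assertions. It also shows that $(\sigma_{k,k})$ is a localizing
sequence. That sequence is positive if $\sigma_1>0$, which Step 4 allows us to
arrange.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:L0}]
For $n\ge\max\{k,\|u_{0,k}\|_{L^\infty_{\F_0}}+1\}$ we have
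$\ell_n\le\eps^{(k)}$. So Theorem \ref{t:main} applies to $u_{0,k}$; call the
solution $(u^k,\sigma^k)$. By Lemma \ref{l:max}, the maximal solution
$(u,\sigma)$ from $u_0$ exists, satisfies (4), and equals $(u^k,\sigma^k)$ on
$\Gamma_k$. The sets $\Gamma_k$ exhaust $\Omega$, so (1) follows.

A localizing sequence for $u$ on $\Gamma_k$, combined with one for $u^k$ on
$\Gamma_k^c$, is a localizing sequence for $u^k$. This gives the pathwise
regularity. For (3), apply Theorem \ref{t:main}(3) to the initial values
$u_{0,k}$ and $\one_{\Gamma_k}v_0+\one_{\Gamma_k^c}u_{0,k}$, with the stopping
time $\one_{\Gamma_k}\nu$, and use Lemma \ref{l:max} again.
\end{proof}

\begin{remark}
In case (a), the interval in (3) does not collapse as $v_0\to u_0$. Write
$w_{v_0}$ for the fixed point in Step 2. Since $\Phi$ is a
$\frac12$-contraction,
$\|w_{v_0}-w_{u_0}\|_\cE\le2K\|v_0-u_0\|_{L^p_{\F_0}}$. The stopping time
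$\sigma_*=\varrho\wedge\inf\{t:\|w_{u_0}\|_{E_t}\ge\lambda/2\}$ is positive and
does not depend on $v_0$, and $\nu=\sigma_*\wedge\tau_*$ satisfies
\eqref{eq:adm}. By Chebyshev's inequality,
\[
\P(\nu<\sigma_*)\le\P\big(\|w_{v_0}-w_{u_0}\|_{E_T}\ge\lambda/2\big)
\le(4K/\lambda)^p\,\E|u_0-v_0|^p.
\]
Compare the semilinear local continuity result in \cite[Section 4]{AV25}.
\end{remark}

\appendix
\section{Liftings and traces}\label{s:app}

The two lemmas below are known; see \cite[Propositions 2.10 and 3.10]{AV22} and
\cite{MV,ALV}. We prove them by a dyadic form of the classical trace method, so
that no theory of weighted Bessel potential spaces is needed.

Let $\ell^p_s(Z)$ be the space of sequences $(x_k)_{k\ge0}$ with
$(2^{ks}x_k)\in\ell^p(Z)$. For $\theta\in(a,1]$ put
$S_\theta=\ell^p_{\theta-a}(X_{1-\theta})\cap\ell^p_{-a}(X_1)$. We use three
standard facts.
\begin{enumerate}[(I1)]
\item $[\ell^p_{-a}(Z),\ell^p_{1-a}(Z)]_\theta=\ell^p_{\theta-a}(Z)$ for
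$\theta\in(0,1)$; see \cite[Theorem 5.6.3]{BL}.
\item Summation maps $S_\theta$ boundedly onto $\XT$. This is the discrete
$J$-method \cite[Lemma 3.2.3 and Theorem 3.3.1]{BL}, with base $2^\theta$, for
the space $(X_{1-\theta},X_1)_{1-a/\theta,p}$, which equals $\XT$ by reiteration
\cite[Theorems 3.5.3 and 4.7.1]{BL}. Terms of negative index are summable in
$X_1$ and can be added to $x_0$.
\item $(L^p(\Omega,\F_0;X_0),L^p(\Omega,\F_0;X_1))_{1-a,p}=L^p_{\F_0}$; see
\cite[Theorem 2.2.10]{HNVW1}.
\end{enumerate}
Put $I_k=(2^{-k},2^{1-k})$, so that $\int_{I_k}t^\kappa dt\eqsim2^{-kap}$.

\begin{lemma}\label{l:lift}
Every $v_0\in L^p_{\F_0}$ equals $h(0)$ for an $\F_0$-measurable $h$ whose norm
in
\[
L^p\big(\Omega;E_T\cap\Wk(T;X_0)\cap\Hk(T;X_{1-\theta})\big)
\]
is at most $C_\theta\|v_0\|_{L^p_{\F_0}}$, for every $\theta\in(0,1)$. Its paths
lie in $C((0,T];X_1)$.
\end{lemma}

\begin{proof}
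By (I3) and the $J$-method, $v_0=\sum_{k\ge0}x_k$, where $x=(x_k)$ has norm
$\lesssim\|v_0\|_{L^p_{\F_0}}$ in $L^p(\Omega,\F_0;S_1)$. Put
\[
h(t)=\sum_{k\ge0}\xi(2^kt)x_k .
\]
The sum is locally finite for $t>0$ and vanishes for $t\ge2$. On $I_j$ we have
$\|h\|_Z\le\sum_{k\le j}\|x_k\|_Z$ and $h'=-2^jx_j$. By Young's convolution
inequality and $a>0$, the map $x\mapsto h$ is bounded from $\ell^p_{-a}(Z)$ to
$\Lk(T;Z)$, and from $\ell^p_{1-a}(Z)$ to $\Wk(T;Z)$. By (I1) it is bounded from
$\ell^p_{\theta-a}(Z)$ to $\Hk(T;Z)$.

Now $S_1\hookrightarrow\ell^p_{\theta-a}(X_{1-\theta})$, because
$\|y\|_{1-\theta}\le\|y\|_0^\theta\|y\|_1^{1-\theta}$. Finally,
$t\mapsto(\xi(2^kt)x_k)_k$ is continuous in $S_1$ and bounded by $\|x\|_{S_1}$.
So (I2) gives the bound in $C([0,T];\XT)$.
\end{proof}

\begin{lemma}\label{l:trace}
For $\theta\in(a,1)$, the space $V=\Hk(T;X_{1-\theta})\cap\Lk(T;X_1)$ embeds
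into $C([0,T];\XT)$, and its elements belong to $C((0,T];\XT_p)$.
\end{lemma}

\begin{proof}
Reflection at $T$, followed by a cut-off vanishing beyond $3T/2$, is a bounded
extension operator on $\Lk$ and on $\Wk$. So we may take $T=\infty$.

Let $m_k$ be the mean of $u$ over $I_k$. Put $d_0=m_0$ and $d_k=m_k-m_{k-1}$ for
$k\ge1$. H\"older's inequality gives
\[
\|m_k\|_Z\lesssim2^{ka}\|u\|_{L^p(I_k,t^\kappa dt;Z)},\qquad
\|d_k\|_Z\lesssim2^{k(a-1)}\|u'\|_{L^p(I_k\cup I_{k-1},t^\kappa dt;Z)},
\]
the latter for $k\ge1$. Hence $u\mapsto(d_k)$ is bounded from $\Lk(\infty;Z)$ to
$\ell^p_{-a}(Z)$, and from $\Wk(\infty;Z)$ to $\ell^p_{1-a}(Z)$. By (I1) it is
bounded from $V$ to $S_\theta$. By (I2), $\mathrm{tr}\,u:=\sum_kd_k=\lim_km_k$
defines a bounded operator $V\to\XT$.

Since $\kappa\ge0$, the translations $u\mapsto u(t+\cdot)$ form a strongly
continuous contraction semigroup on $\Lk$ and on $\Wk$. By interpolation, and
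the density of $\Wk$ in $\Hk$, the same holds on $V$. Therefore
$t\mapsto\mathrm{tr}\,u(t+\cdot)$ is continuous in $\XT$ and bounded by
$C\|u\|_V$. It equals $u(t)$ at every Lebesgue point of $u$, which proves the
embedding.

For $t_0>0$, the translate $u(t_0+\cdot)$ lies in the unweighted version of $V$.
As $\theta>1/p$, the case $\kappa=0$ gives the last assertion.
\end{proof}

\end{document}
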